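\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{{\bm\beta}}

\begin{document}

\title{The $nT$-Systems by Cofactor Expansion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addabbo and Bergvelt proved that the $\tau$-functions of type $nT$,
which are matrix elements on $n$-component fermionic Fock space,
satisfy short bilinear relations with $3,\dots,n$ terms and long ones
with $n+1$ terms. We give an elementary proof of all these relations,
including their signs. Up to an explicit sign, the $\tau$-functions
are minors of a single matrix $g$. Both families of relations are then
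instances of $\lambda(g\xi)=(\lambda g)\xi$, where $\lambda$ and $\xi$
are a row and a column of cofactors.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Many discrete integrable systems can be written as bilinear equations
for $\tau$-functions. Well known examples are the $T$-system and the
$Q$-system of type $A$, see the survey \cite{KNS}. Addabbo and
Bergvelt \cite{AB} placed these at the start of a sequence of
hierarchies, the $nT$-systems for $n\ge2$ and their reductions, the
$nQ$-systems. Their $\tau$-functions $\tau_{\bk}^{(\bb)}$ are matrix
elements of an infinite lower triangular matrix $g$ acting on
$n$-component fermionic Fock space. Here $\bk$ runs over the root
lattice $A_{n-1}$ and $\bb$ over $\Z^{n}$. For $n=2$ the equation is
\begin{equation}\label{eq:2T}
\boxed{\;
\tau_{k}^{(\alpha+1,\beta)}\tau_{k}^{(\alpha,\beta+1)}
+\tau_{k-1}^{(\alpha+1,\beta)}\tau_{k+1}^{(\alpha,\beta+1)}
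=\tau_{k}^{(\alpha,\beta)}\tau_{k}^{(\alpha+1,\beta+1)}.\;}
\end{equation}
The main result of \cite{AB} is that for every $n$ the
$\tau$-functions satisfy ``short'' relations of lengths $3,\dots,n$
and ``long'' relations of length $n+1$ (Theorems 14.1 and 15.3
there\footnote{We use the numbering of the arXiv version.}).

The proof in \cite{AB}, the only one we know of in the literature,
starts from the Gauss factorization of translates of $g$. The factors
are used to build Baker functions and connection matrices. Their
entries are expressed in $\tau$-functions by means of fermion fields,
residue formulas and shift fields, and the two families of relations
come from two different computations with connection matrices. For the
$2Q$-system the same authors point out a quicker way: its
$\tau$-functions are Hankel determinants, so the Desnanot--Jacobi
identity applies \cite[Section 2.1]{AB2}. They set this argument
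aside because their formulas for the $\tau$-functions are much more
complicated already for $n=3$.

In this paper we show that a determinant argument works for all $n$,
provided one leaves the determinants unexpanded. There are two steps.
First, $\tau_{\bk}^{(\bb)}$ is, up to sign, the minor of $g$ whose
rows in the $n$ components start at $\bb+\bk$ and whose columns start
at $\bb$ (Section \ref{sec:minors}). Second, for a row $\lambda$ and a
column $\xi$ of cofactors, the entries of $\lambda g$ and $g\xi$ are
again minors, most of which have a repeated row or column. The
surviving terms of
\[
\lambda(g\xi)=(\lambda g)\xi
\]
form a bilinear relation (Section \ref{sec:exchange}). One choice of
its indices gives the short relations and another the long ones
(Sections \ref{sec:short} and \ref{sec:long}). We take only
definitions from \cite{AB}. We never divide by a $\tau$-function, so
the proof also covers the cases in which a $\tau$-function vanishes
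and the Gauss factorization does not exist.

The tools are classical. It is standard that matrix elements between
semi-infinite wedges are minors, see \cite[Chapter 14]{Kac}. The
identity between minors that we use is a Pl\"ucker relation, proved in
the traditional way, and the use of such relations for soliton
equations is due to Sato and Hirota, see \cite{Hi}. Its counterpart on
Fock space is the operator bilinear identity of Date, Jimbo, Kashiwara
and Miwa \cite{DJKM}, reviewed in \cite{AZ}. The closest relatives of
our Theorem \ref{thm:exchange} are the bilinear identity of Adler, van
Moerbeke and Vanhaecke for block moment determinants \cite{AvMV} and
that of Takebe and Zabrodin for the multi-component Toda hierarchy
\cite{TZ}. It should be viewed as a form of those identities without
continuous times; proving it directly avoids the operator identity,
bosonization and contour integrals. Determinant proofs of related
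equations for multiple orthogonal polynomials are given by Doliwa
\cite{Do}. What we add is the reduction of the whole $nT$-system, with
the signs of \cite{AB}, to one such identity.

\section{Fock Space and Translation Operators.}
\label{sec:fock}

This section and the next contain the definitions from \cite{AB} that
are needed to state the relations.

Fix $n\ge2$. Let $\delta_{0},\dots,\delta_{n-1}$ be the standard basis
of $\Z^{n}$, and write $\delta_{I}=\sum_{a\in I}\delta_{a}$ and
$\abs{p}=\sum_{a}p_{a}$. The root lattice is
$A_{n-1}=\{\bk\in\Z^{n}:\abs{\bk}=0\}$.

The space $\mathbb{C}^{n}\otimes\mathbb{C}[z,z\inv]$ has the basis
$e_{x}=e_{a}z^{j}$, indexed by pairs $x=(a,j)$ with $0\le a<n$ and
$j\in\Z$. The vacuum is
\[
v_{0}=e_{0}\wedge\dots\wedge e_{n-1}\wedge
e_{0}z\wedge\dots\wedge e_{n-1}z\wedge\cdots.
\]
A \emph{basis wedge} is a wedge of distinct vectors $e_{x}$ obtained
from $v_{0}$ by deleting and inserting finitely many factors. These
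wedges span the Fock space $F^{(n)}$. Taken up to sign they are an
orthonormal basis for a bilinear form $\langle\,,\rangle$. Let
$\psi_{a,j}$ be the operator $e_{a}z^{j}\wedge{}$, and
$\psi_{a,j}^{*}$ its adjoint.

Up to sign, the translation operator $Q_{a}$ acts on a basis wedge by
replacing each factor $e_{a}z^{j}$ by $e_{a}z^{j-1}$ and leaving the
other components alone. It preserves the form, and the signs are such
that, for $b\ne a$,
\begin{equation}\label{eq:Q}
Q_{a}v_{0}=\psi_{a,-1}v_{0},\qquad
\psi_{a,j}Q_{a}=Q_{a}\psi_{a,j+1},\qquad
\psi_{a,j}Q_{b}=-Q_{b}\psi_{a,j},\qquad
Q_{a}Q_{b}=-Q_{b}Q_{a}.
\end{equation}
Put $Q^{p}=Q_{0}^{p_{0}}\cdots Q_{n-1}^{p_{n-1}}$ for $p\in\Z^{n}$.
The last rule in \eqref{eq:Q} gives
\begin{equation}\label{eq:eps}
Q^{p}Q^{q}=\epsilon(p,q)Q^{p+q},\qquad
\epsilon(p,q)=(-1)^{\sum_{a>b}p_{a}q_{b}}.
\end{equation}
The sign $\epsilon$ is bimultiplicative and depends only on its
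arguments modulo $2$. In particular,
\begin{equation}\label{eq:epsdelta}
\epsilon(\delta_{a},p)=(-1)^{p_{0}+\dots+p_{a-1}},\qquad
\epsilon(\delta_{a},p)\,\epsilon(p,\delta_{a})=(-1)^{\abs{p}-p_{a}}.
\end{equation}

\section{Lower Triangular Matrices and their $\tau$-Functions.}
\label{sec:tau}

Let $g=(g_{xy})$ be a matrix of the form $g=1+\sum_{a>b}G_{ab}$, where
the block $G_{ab}$ has entries $g_{(a,i),(b,j)}=c^{a,b}_{-i-1,j}$ for
$i,j\in\Z$. Three settings are allowed in \cite{AB}:
\begin{itemize}
\item \emph{finite}: the $c^{a,b}_{k,\ell}$ are complex numbers, and
  only finitely many are nonzero;
\item \emph{completed}: they are complex numbers, and for each
  $m\in\Z$ only finitely many entries $g_{(a,i),(b,j)}$ with
  $i\le m\le j$ are nonzero;
\item \emph{formal}: they are independent variables, and matrix
  elements are formal series in them.
\end{itemize}
Since $G_{ab}G_{a'b'}=0$ for $a'\ge a$, we have
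$g=\prod_{a>b}\exp G_{ab}$, with the pairs $(a,b)$ in lexicographic
order. Accordingly $g$ acts on $F^{(n)}$ as the ordered product
\[
\prod_{a>b}\exp\Gamma_{ab},\qquad
\Gamma_{ab}=\sum_{i,j\in\Z}g_{(a,i),(b,j)}\,\psi_{a,i}\psi^{*}_{b,j}.
\]
For finite $g$ this is the usual action
$g(w_{1}\wedge w_{2}\wedge\cdots)=gw_{1}\wedge gw_{2}\wedge\cdots$.
The $\tau$-functions of type $nT$ are
\begin{equation}\label{eq:tau}
\tau_{\bk}^{(\bb)}=
\bigl\langle Q^{-\bk}v_{0},\,Q^{\bb}g\,(Q^{\bb})\inv v_{0}\bigr\rangle,
\qquad \bk\in A_{n-1},\quad\bb\in\Z^{n}.
\end{equation}

\begin{lem}\label{lem:finite}
A polynomial relation between $\tau$-functions that holds for all
finite $g$ also holds in the completed and formal settings.
\end{lem}

\begin{proof}
Consider the completed setting, and let $\omega$ be a basis wedge.
There is a $K\ge0$ such that $\psi_{a,i}\psi^{*}_{b,j}\omega=0$ for
$a>b$, unless $i\le K$ and $j\ge-K$. By the finiteness condition for
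$m=\pm K$, all but finitely many summands of $\Gamma_{ab}$ therefore
kill $\omega$. The summands commute and have square zero, so
$\exp(\Gamma_{ab})\omega$ is a finite combination of basis wedges, to
which only these finitely many summands contribute. Apply this to the
factors $\exp\Gamma_{ab}$ in turn. It follows that any given
$\tau$-function is unchanged if we delete the entries of $g-1$ outside
a sufficiently large finite square.

In the formal setting, the coefficient of a monomial in the relation
is unchanged if we set the variables not occurring in that monomial to
zero. What remains of the relation is a polynomial that vanishes for
all complex values of its variables.
\end{proof}

So in Sections \ref{sec:minors} and \ref{sec:exchange} we may, and do,
take $g$ to be finite.

\section{$\tau$-Functions as Minors.}
\label{sec:minors}

For finite lists $A,B$ of indices, of equal length, let
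$[A\mid B]=\det(g_{xy})_{x\in A,\,y\in B}$, with rows and columns in
the order listed. We write $xA$ for the list $A$ with $x$ put in
front.

Choose an \emph{even} $N$ such that $g$ fixes all $e_{a}z^{j}$ with
$j\ge N$. For $p\in\Z^{n}$ with all $p_{a}\le N$, let $L_{p}$ be the
list of the pairs $(a,j)$ with $p_{a}\le j<N$, in lexicographic order.
It has length $nN-\abs{p}$. For $\abs{p}=\abs{q}$ put
\[
D(p,q)=[L_{p}\mid L_{q}].
\]
In $L_{p}$ there are $\sum_{b<a}(N-p_{b})$ entries before the $a$th
block. As $N$ is even, \eqref{eq:epsdelta} gives the rule
\begin{equation}\label{eq:rule}
\text{moving an index across the blocks $0,\dots,a-1$ of $L_{p}$
produces the sign $\epsilon(\delta_{a},p)$.}
\end{equation}

\begin{lem}\label{lem:minor}
If no component of $\bb$ or $\bb+\bk$ exceeds $N$, then
\[
\tau_{\bk}^{(\bb)}=\epsilon(\bb,\bk)\,D(\bb+\bk,\bb).
\]
\end{lem}

\begin{proof}
Put $v_{p}=Q^{-p}v_{0}$. By \eqref{eq:eps} we have
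$(Q^{\bb})\inv Q^{-\bk}=\epsilon(\bb,\bb+\bk)Q^{-\bb-\bk}$ and
$(Q^{\bb})\inv=\epsilon(\bb,\bb)Q^{-\bb}$. Since $Q^{\bb}$ preserves
the form, \eqref{eq:tau} becomes
$\tau_{\bk}^{(\bb)}=\epsilon(\bb,\bk)\langle v_{\bb+\bk},gv_{\bb}\rangle$.
It remains to show that $\langle v_{p},gv_{q}\rangle=D(p,q)$.

By \eqref{eq:Q}, moving $\psi_{a,p_{a}-1}$ to the right through
$Q^{-p}$ turns it into $\psi_{a,-1}$ and produces the same sign as
moving $Q_{a}$ through $Q^{-p}$. Since $\psi_{a,-1}v_{0}=Q_{a}v_{0}$,
we get
\[
e_{a}z^{p_{a}-1}\wedge v_{p}=Q_{a}v_{p}
=\epsilon(\delta_{a},p)\,v_{p-\delta_{a}}.
\]
This is the sign in \eqref{eq:rule}, so descending induction from
$p=(N,\dots,N)$ gives
\[
v_{p}=\Bigl(\bigwedge_{x\in L_{p}}e_{x}\Bigr)\wedge w,
\qquad w=v_{(N,\dots,N)}.
\]
Up to sign, $w$ is the wedge of the $e_{a}z^{j}$ with $j\ge N$, all of
which are fixed by $g$. Hence
$gv_{q}=\bigl(\bigwedge_{y\in L_{q}}ge_{y}\bigr)\wedge w$, and the
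coefficient of $v_{p}$ in this vector is $[L_{p}\mid L_{q}]$.
\end{proof}

\section{An Exchange Relation.}
\label{sec:exchange}

From here on only finite determinants are involved.

\begin{thm}\label{thm:exchange}
Let $q,q',u,u'\in\Z^{n}$ with $\abs{u}=-1$ and $\abs{u'}=1$. Put
$\mu=q-q'$ and $\nu=u'-u$, and suppose that all components of $\mu$
and of $\nu-\mu$ are at most $1$. Then
\begin{equation}\label{eq:exchange}
\sum_{a:\ \nu_{a}-\mu_{a}=1}(-1)^{\nu_{0}+\dots+\nu_{a}}\,
\tau^{(q)}_{u+\delta_{a}}\tau^{(q')}_{u'-\delta_{a}}
=\sum_{a:\ \mu_{a}=1}(-1)^{\nu_{0}+\dots+\nu_{a-1}}\,
\tau^{(q-\delta_{a})}_{u+\delta_{a}}
\tau^{(q'+\delta_{a})}_{u'-\delta_{a}}.
\end{equation}
\end{thm}

\begin{proof}
Put $p=q+u$ and $p'=q'+u'$, so that $p'-p=\nu-\mu$. Take $N$ larger
than all components of $p,p',q,q'$. The list $L_{p}$ has one entry
more than $L_{q}$, and $L_{q'}$ has one more than $L_{p'}$. Expansion
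along the first column, respectively the first row, gives
\[
[L_{p}\mid yL_{q}]=\sum_{x\in L_{p}}\lambda_{x}g_{xy},\qquad
[xL_{p'}\mid L_{q'}]=\sum_{y\in L_{q'}}g_{xy}\xi_{y},
\]
where the cofactors $\lambda_{x}$ do not depend on $y$ and the
cofactors $\xi_{y}$ do not depend on $x$. Summing
$\lambda_{x}g_{xy}\xi_{y}$ in the two possible orders, we find
\begin{equation}\label{eq:assoc}
\sum_{x\in L_{p}}\lambda_{x}\,[xL_{p'}\mid L_{q'}]
=\sum_{y\in L_{q'}}[L_{p}\mid yL_{q}]\,\xi_{y}.
\end{equation}
Terms with $x\in L_{p'}$ or $y\in L_{q}$ vanish, because a row or a
column is repeated. By the hypothesis, this leaves on the left only
the $x=(a,p_{a})$ with $p'_{a}=p_{a}+1$, and on the right only the
$y=(a,q'_{a})$ with $q_{a}=q'_{a}+1$. For these, \eqref{eq:rule} gives
\begin{align*}
\lambda_{x}&=\epsilon(\delta_{a},p)\,D(p+\delta_{a},q),&
[xL_{p'}\mid L_{q'}]&=\epsilon(\delta_{a},p')\,D(p'-\delta_{a},q'),\\
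[L_{p}\mid yL_{q}]&=\epsilon(\delta_{a},q)\,D(p,q-\delta_{a}),&
\xi_{y}&=\epsilon(\delta_{a},q')\,D(p',q'+\delta_{a}).
\end{align*}
By Lemma \ref{lem:minor}, the surviving terms of \eqref{eq:assoc} are
thus the products of $\tau$-functions in \eqref{eq:exchange}, with
coefficients
\begin{align*}
&\epsilon(\delta_{a},\nu-\mu)\,\epsilon(q,u+\delta_{a})\,
 \epsilon(q',u'-\delta_{a})&&\text{on the left},\\
&\epsilon(\delta_{a},\mu)\,\epsilon(q-\delta_{a},u+\delta_{a})\,
 \epsilon(q'+\delta_{a},u'-\delta_{a})&&\text{on the right}.
\end{align*}
By bimultiplicativity and \eqref{eq:epsdelta}, both coefficients equal
\[
\epsilon(q,u)\epsilon(q',u')\,
\epsilon(\delta_{a},\mu)\epsilon(\mu,\delta_{a})\,\epsilon(\delta_{a},\nu)
=\kappa\,(-1)^{\nu_{0}+\dots+\nu_{a-1}+\mu_{a}+1},
\]
where $\kappa=(-1)^{\abs{\mu}+1}\epsilon(q,u)\epsilon(q',u')$ does not
depend on $a$. Finally, $\mu_{a}+1$ equals $\nu_{a}$ on the left and
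$2$ on the right.
\end{proof}

By Lemma \ref{lem:finite}, the relation \eqref{eq:exchange} holds in
all three settings of Section \ref{sec:tau}. The same is therefore
true of the two special cases that follow.

\section{The Short Relations.}
\label{sec:short}

Let $I\subset\{0,\dots,n-1\}$, and let $b,c$ be distinct indices
outside $I$. Let $\bj\in\Z_{\ge0}^{n}$ satisfy $\abs{\bj}=\#I$, and
put $\rho=\delta_{I}-\bj$. (The vector $\bj$ is called $\delta_{J}$ in
\cite{AB}.) In \eqref{eq:exchange} take
\[
q=\bb,\qquad q'=\bb+\bj,\qquad
u=\bk-\delta_{b},\qquad u'=\bk+\rho+\delta_{c}.
\]
Then $\mu=-\bj$, $\nu=\rho+\delta_{b}+\delta_{c}$ and
$\nu-\mu=\delta_{I\cup\{b,c\}}$. The hypothesis holds and the right
hand sum is empty, so
\begin{equation}\label{eq:short}
\sum_{a\in I\cup\{b,c\}}(-1)^{\nu_{0}+\dots+\nu_{a}}\,
\tau^{(\bb)}_{\bk+\delta_{a}-\delta_{b}}
\tau^{(\bb+\bj)}_{\bk+\rho+\delta_{c}-\delta_{a}}=0.
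\end{equation}
This is already the short relation. To write its signs as in
\cite{AB}, let $\epsilon_{ab}=\epsilon(\delta_{a},\delta_{b})$, which
is $-1$ for $a>b$ and $1$ otherwise, and let
$r_{a}=(-1)^{\rho_{0}+\dots+\rho_{a}}$. The sign of the term $a$ in
\eqref{eq:short} is $r_{a}\epsilon_{ba}\epsilon_{ca}$. Multiply the
equation by $r_{c}\epsilon_{bc}$. The terms $a=c$, $a=b$ and
$a=i\in I$ then have the signs
\[
1,\qquad -r_{b}r_{c},\qquad
-r_{i}r_{c}\,\epsilon_{bc}\epsilon_{bi}\epsilon_{ic}.
\]
Since
$r_{a}r_{c}=(-1)^{\rho_{a}-\rho_{c}}\epsilon(\delta_{a}-\delta_{c},\rho)$
by \eqref{eq:epsdelta}, we have proved \cite[Theorem 14.1]{AB}:

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\begin{thm}[Short Relations]\label{thm:short}
Let $I\subset\{0,\dots,n-1\}$ with $1\le\#I\le n-2$, let
$\bj\in\Z^{n}_{\ge0}$ with $\abs{\bj}=\#I$, and put
$\rho=\delta_{I}-\bj$. For distinct $b,c\notin I$ and all
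$\bk\in A_{n-1}$, $\bb\in\Z^{n}$,
\begin{multline*}
\tau^{(\bb)}_{\bk+\delta_{c}-\delta_{b}}\tau^{(\bb+\bj)}_{\bk+\rho}
-(-1)^{\rho_{b}-\rho_{c}}\epsilon(\delta_{b}-\delta_{c},\rho)\,
\tau^{(\bb)}_{\bk}\tau^{(\bb+\bj)}_{\bk+\rho+\delta_{c}-\delta_{b}}\\
-\sum_{i\in I}(-1)^{\rho_{i}-\rho_{c}}
\epsilon(\delta_{i}-\delta_{c},\rho)\,
\epsilon_{bc}\epsilon_{bi}\epsilon_{ic}\,
\tau^{(\bb)}_{\bk+\delta_{i}-\delta_{b}}
\tau^{(\bb+\bj)}_{\bk+\rho+\delta_{c}-\delta_{i}}=0.
\end{multline*}
\end{thm}
\end{minipage}}
\medskip

\section{The Long Relations.}
\label{sec:long}

Now split $\{0,\dots,n-1\}$ into two nonempty parts $I$ and $J$, and
fix $c\in I$. In \eqref{eq:exchange} take
\[
q=\bb+\delta_{I},\qquad q'=\bb+\delta_{J},\qquad
u=\bk-\delta_{c},\qquad u'=\bk+\delta_{c}.
\]
Then $\nu=2\delta_{c}$, so every sign in \eqref{eq:exchange} is $+1$.
The components of $\mu=\delta_{I}-\delta_{J}$ are $1$ on $I$ and $-1$
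elsewhere. Those of $\nu-\mu$ are $1$ on $J\cup\{c\}$ and $-1$
elsewhere. So the hypothesis holds, and \eqref{eq:exchange} becomes
\cite[Theorem 15.3]{AB}:

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\begin{thm}[Long Relations]\label{thm:long}
Let $I$ and $J$ be complementary nonempty subsets of
$\{0,\dots,n-1\}$, and let $c\in I$. For all $\bk\in A_{n-1}$ and
$\bb\in\Z^{n}$,
\[
\tau^{(\bb+\delta_{I})}_{\bk}\tau^{(\bb+\delta_{J})}_{\bk}
+\sum_{b\in J}
\tau^{(\bb+\delta_{I})}_{\bk+\delta_{b}-\delta_{c}}
\tau^{(\bb+\delta_{J})}_{\bk+\delta_{c}-\delta_{b}}
=\sum_{a\in I}
\tau^{(\bb+\delta_{I}-\delta_{a})}_{\bk+\delta_{a}-\delta_{c}}
\tau^{(\bb+\delta_{J}+\delta_{a})}_{\bk+\delta_{c}-\delta_{a}}.
\]
\end{thm}
\end{minipage}}
\medskip

\section{The $2T$-System and the $nQ$-Systems.}
\label{sec:examples}

We close with two illustrations. Let $n=2$, $\bb=(\alpha,\beta)$ and
$\bk=(k,-k)$ with $k\ge0$. In the minor $D(\bb+\bk,\bb)$ the rows
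$(0,j)$ and the columns $(1,j)$ are unit vectors. Expanding along
them, we obtain from Lemma \ref{lem:minor}
\[
\tau_{k}^{(\alpha,\beta)}=(-1)^{k(\alpha+\beta)+k(k+1)/2}
\det\bigl(c^{1,0}_{r-\beta,\,s+\alpha}\bigr)_{0\le r,s<k}.
\]
Theorem \ref{thm:long} with $I=\{0\}$ is the $2T$-system
\eqref{eq:2T}.\footnote{The sample long relations in Section 16 of
\cite{AB} differ in some signs from those in the introduction and in
Theorem 15.3 of that paper. For the normalization \eqref{eq:tau} the
correct signs are those of the theorem.} For $k\ge1$ it is the
Desnanot--Jacobi identity for the determinant
$\tau_{k+1}^{(\alpha,\beta+1)}$.

For general $n$, suppose that $g$ comes from the loop group, so that
$g_{(a,i),(b,j)}$ depends on $i$ and $j$ only through $i-j$. Put
$\bm1=(1,\dots,1)$. By \eqref{eq:Q} and its adjoint, conjugation by
$Q^{\bm1}$ takes $\psi_{a,i}\psi^{*}_{b,j}$ to
$\psi_{a,i-1}\psi^{*}_{b,j-1}$, and hence fixes every $\Gamma_{ab}$.
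Thus $\tau_{\bk}^{(\bb+\bm1)}=\tau_{\bk}^{(\bb)}$, and Theorems
\ref{thm:short} and \ref{thm:long} with this periodicity form the
$nQ$-system.

\end{document}
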